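\documentclass[11pt]{amsart}
\usepackage{latexsym,amsmath,amssymb}

\title[Density in energy and the geometry of the target]{Sobolev mappings:
Lipschitz density in energy holds only for $L^1$-predual targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\eps{\varepsilon}
\def\vi{\varphi}
\def\lip{{\rm Lip}}
\def\ext{{\rm ext}}
\newcommand{\bbbr}{\mathbb R}
\newcommand{\bbbn}{\mathbb N}
\newcommand{\G}{\mathcal G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{46E36, 46B20, 46B28}

\sloppy

\begin{abstract}
On a complete metric measure space every real valued Sobolev function
is a limit in energy of Lipschitz functions. We prove that this theorem
extends to mappings into a Banach space $V$ if and only if $V^*$ is
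isometric to an $L^1$ space. It is false for complex valued functions,
where the optimal loss is the factor $4/\pi$, and for mappings into a
Hilbert space the loss can be infinite. We also show that norm density
for real valued functions does not imply density in energy for all
targets. This answers two questions of Garc\'{\i}a-Bravo, Ikonen and Zhu.
\end{abstract}

\maketitle

\section{Introduction}

Sobolev functions on a metric measure space can be defined through
their behavior along curves, as in Cheeger \cite{cheeger} and
Shanmugalingam \cite{sh}, or by relaxing the energy of Lipschitz
functions. Ambrosio, Gigli and Savar\'e \cite{AGS} proved that for
$1<p<\infty$ the two approaches give the same energy on every complete
space, with no doubling condition and no Poincar\'e inequality.
Eriksson-Bique \cite{EB} found a direct proof which also covers $p=1$.
This result, the {\em density in energy} of Lipschitz functions, is the
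metric counterpart of the Meyers--Serrin theorem; see \cite{AILP} for a
systematic account. The approach through curves was extended to
mappings into Banach spaces by Heinonen, Koskela, Shanmugalingam and
Tyson \cite{HKST}, \cite{HKSTbook}. If the measure is doubling and a
Poincar\'e inequality holds, then Lipschitz mappings are dense, even in
norm, for every Banach target. Our subject is what happens without
these assumptions.

By a {\em metric measure space} we mean a complete separable metric
space $X$ with a Borel measure $\mu$ that is positive and finite on
balls. Banach spaces are real and different from $\{0\}$. We write
$N^{1,p}(X,V)$ for the Sobolev space of mappings into a Banach space
$V$, $g_u$ for the minimal $p$-weak upper gradient of $u$, and
$\lip_b(X,V)$ for the Lipschitz mappings with bounded support. The
target is omitted when $V=\bbbr$. Lipschitz mappings are {\em dense in
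energy} in $N^{1,p}(X,V)$ if for every $u\in N^{1,p}(X,V)$ there are
$f_j\in\lip_b(X,V)$ with
$$
f_j\to u \quad\mbox{in $L^p(X,V)$}
\qquad\mbox{and}\qquad
g_{f_j}\to g_u \quad\mbox{in $L^p(X)$.}
$$
The most general earlier result for vector valued mappings that we know
of is due to Garc\'{\i}a-Bravo, Ikonen and Zhu \cite[Theorem~1.8]{GIZ}.

\begin{proposition}
\label{P1}
Let $1\leq p<\infty$. If $\lip_b(X)$ is dense in the norm of
$N^{1,p}(X)$ and $V$ has the metric approximation property, then
Lipschitz mappings are dense in energy in $N^{1,p}(X,V)$.
\end{proposition}

The assumption on $X$ is satisfied, for instance, when $X$ has finite
Hausdorff dimension \cite{EBS}. Two problems are raised in \cite{GIZ}
right after the statement of this result, one for each assumption.

\medskip
\noindent
{\sc Question 1.}
{\em Is it enough in Proposition~\ref{P1} to assume that real valued
Lipschitz functions are dense in energy?}

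\medskip
\noindent
{\sc Question 2.}
{\em Does Proposition~\ref{P1} hold for all Banach spaces $V$?}

\medskip

A positive answer to the first question is expected in \cite{GIZ}.
Since the weaker assumption holds on every complete space, it would
extend the theorem of Ambrosio, Gigli and Savar\'e to mappings into
$\bbbr^n$, Hilbert spaces and $L^q$ spaces. We will show that both
answers are negative, and we will find all targets to which that
theorem extends.

Let $\lambda(V)\in[1,\infty]$ be the infimum of the numbers $\lambda$
with the following property: whenever $E\subset F$ are finite
dimensional normed spaces, every linear mapping $T:E\to V$ has a linear
extension $\widetilde{T}:F\to V$ with
$\Vert\widetilde{T}\Vert\leq\lambda\Vert T\Vert$. This is a classical
quantity. By a theorem of Grothendieck and Lindenstrauss
\cite[Theorem~6.1]{L1}, $\lambda(V)=1$ if and only if $V^*$ is
isometric to an $L^1$ space. Examples are $c_0$, $\ell^\infty$ and
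$C(K)$, and the only $n$-dimensional example is $\ell^\infty_n$, that
is, $\bbbr^n$ with the maximum norm. If $\dim V<\infty$, then
$\lambda(V)$ is the absolute projection constant of $V$. For the
Euclidean norm it equals (\cite{grunbaum}, \cite{rutovitz})
\begin{equation}
\label{euclid}
\lambda(\bbbr^n)=
\frac{2}{\sqrt{\pi}}\,
\frac{\Gamma(\frac{n+2}{2})}{\Gamma(\frac{n+1}{2})}\, .
\end{equation}
Hence $\lambda(\bbbr^2)=4/\pi$ and $\lambda(\ell^2)=\infty$.
An upper bound for the loss of energy follows easily from the real
valued case.

\begin{theorem}
\label{T1}
Let $X$ be a metric measure space, $1\leq p<\infty$ and
$\lambda(V)<\infty$. For every $u\in N^{1,p}(X,V)$ there are
$f_j\in\lip_b(X,V)$ such that $f_j\to u$ in $L^p(X,V)$ and
$$
\limsup_{j\to\infty}\Vert g_{f_j}\Vert_p\leq\lambda(V)\Vert g_u\Vert_p\, .
$$
If $\lambda(V)=1$, then Lipschitz mappings are dense in energy in
$N^{1,p}(X,V)$.
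\end{theorem}

The factor $\lambda(V)$ looks like a defect of the proof, which treats
the coordinates of $u$ one at a time, and under the assumptions of
Proposition~\ref{P1} it is not needed. Our main result says that in
general it cannot be lowered, for any target and any exponent.

\begin{theorem}
\label{T2}
There is a metric measure space $X$, homeomorphic to the Hilbert cube
and with $\mu(X)=1$, which has the following property. For every Banach
space $V$ and every $c<\lambda(V)$ there is a continuous mapping
$u:X\to V$ with the upper gradient $g\equiv 1$ such that
$$
\liminf_{j\to\infty}\Vert g_{f_j}\Vert_p\geq c
$$
whenever $1\leq p<\infty$, $f_j\in\lip(X,V)$ and $f_j\to u$ in
$L^1(X,V)$. If $\lambda(V)=\infty$, this is also true with $c=\infty$.
\end{theorem}

Together the two theorems give a characterization.

\begin{corollary}
\label{C1}
Let $1\leq p<\infty$. Lipschitz mappings are dense in energy in
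$N^{1,p}(X,V)$ for every metric measure space $X$ if and only if $V^*$
is isometric to an $L^1$ space.
\end{corollary}

So the answer to Question~1 is negative already for complex valued
functions. Moreover, a continuous mapping into $\ell^2$ with a bounded
upper gradient need not be a limit of any sequence of Lipschitz
mappings with bounded energy. The proof also has a consequence for real
valued functions. On doubling spaces with a Poincar\'e inequality they
can be smoothed by discrete convolutions, which are linear, whereas the
approximations in \cite{AGS} and \cite{EB} are nonlinear; see the
discussion in \cite[Section~1.1]{EB}. In general no linear method exists.

\begin{corollary}
\label{C2}
Let $X$ be the space from Theorem~\ref{T2} and $1\leq p<\infty$. There
are no linear operators $P_j:N^{1,p}(X)\to\lip(X)$ and no constant $C$
such that $P_ju\to u$ in $L^p(X)$ and
$\sup_j\Vert P_ju\Vert_{1,p}\leq C\Vert u\Vert_{1,p}$ for all
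$u\in N^{1,p}(X)$.
\end{corollary}

Our last result answers Question~2, because Banach spaces without the
approximation property exist \cite{enflo}.

\begin{theorem}
\label{T3}
Let $V$ be a Banach space without the approximation property and let
$1<p<\infty$. There is a compact metric measure space $X$ such that
$\lip(X)$ is dense in the norm of $N^{1,p}(X)$, but some
$u\in N^{1,p}(X,V)$ is not the $L^p$ limit of any sequence
$f_j\in\lip(X,V)$ with $\sup_j\Vert g_{f_j}\Vert_p<\infty$.
\end{theorem}

For reflexive spaces the approximation property and its metric version
are equivalent \cite[Section~1.e]{LT}. Thus for reflexive targets and
$p>1$ the assumption on $V$ in Proposition~\ref{P1} is necessary as
well as sufficient. We do not decide whether it can be dropped when $X$
is doubling.

The metric in Theorem~\ref{T2} is related to work of Haj\l{}asz \cite{H}, who
proved that the norm density of Lipschitz mappings from a manifold into
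a metric space depends on the isometric embedding of the target. His
key observation, made in the proof of \cite[Lemma~2.6]{H}, is that the
whole speed of a curve is detected by the coordinates of the Kuratowski
embedding whose base points are arbitrarily close to the moving point.
As a result, two curves in $\ell^\infty$ can be very close while their
velocities are far apart. Here a similar effect occurs in the domain instead of
the target, and at infinitely many scales at once. It produces pairs of
directions which a Sobolev mapping can distinguish and a Lipschitz
mapping cannot. We then pass from Lipschitz mappings to linear ones by
averaging derivatives, a method that goes back to Lindenstrauss
\cite{L2}. The proof of Theorem~\ref{T3} combines the accumulating
slices of \cite{HGAFA}, \cite{H} with the averaging over a Hilbert cube
of Godefroy and Kalton \cite{GK}. It is close to the argument by which
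Godefroy and Ozawa \cite{GO} related Lipschitz mappings on compact
convex sets to approximation properties.

Section~\ref{SM} collects the facts about Sobolev mappings that we need
and describes the metrics used in the construction. Theorem~\ref{T1} is
proved in Section~\ref{upper}, Theorem~\ref{T2} and Corollary~\ref{C2}
in Section~\ref{main}, and Theorem~\ref{T3} in Section~\ref{AP}.

\section{Sobolev mappings into Banach spaces}
\label{SM}

Our reference for the general theory is \cite[Chapters~6 and~7]{HKSTbook}.
A Borel function $g:X\to[0,\infty]$ is an {\em upper gradient} of
$u:X\to V$ if
$$
\Vert u(\gamma(1))-u(\gamma(0))\Vert\leq\int_\gamma g\, ds
$$
for all rectifiable curves $\gamma:[0,1]\to X$. It is a {\em $p$-weak
upper gradient} if this holds outside a family of curves of $p$-modulus
zero. The space $N^{1,p}(X,V)$ consists of the Bochner $p$-integrable
mappings that have an upper gradient in $L^p(X)$, and two such mappings
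are identified if they agree a.e. We will use two standard facts.

\begin{enumerate}
\item[(A)] Every $u\in N^{1,p}(X,V)$ has a $p$-weak upper gradient
$g_u$ which is a.e.\ the smallest one in $L^p(X)$. The number
$\Vert g_u\Vert_p$ is the infimum of $\Vert g\Vert_p$ over all upper
gradients $g$ of $u$. The norm
$\Vert u\Vert_{1,p}=\Vert u\Vert_p+\Vert g_u\Vert_p$ is complete.
\item[(B)] Let $u_j,u\in N^{1,p}(X,V)$ and let $g_j$ be a $p$-weak
upper gradient of $u_j$. If $u_j\to u$ and $g_j\to g$ in $L^p$, then
$g_u\leq g$ a.e.
\end{enumerate}

The real valued theorem will be applied in the form given in
\cite[Theorem~1.1]{EB}.

\begin{proposition}
\label{P2}
For every metric measure space $X$ and every $1\leq p<\infty$,
Lipschitz functions are dense in energy in $N^{1,p}(X)$.
\end{proposition}

The next result is also known, see \cite[Section~12]{savare},
\cite{PR} and \cite[Theorem~7.12]{AILP}. It is needed only in
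Section~\ref{AP}.

\begin{proposition}
\label{P3}
Let $\nu$ be a finite Borel measure with compact support $K$ on a
separable reflexive Banach space $Y$ and let $1<p<\infty$. Then
$\lip(K)$ is dense in the norm of $N^{1,p}(K)$.
\end{proposition}

Let us recall the reason. By \cite{savare}, every $u\in N^{1,p}(K)$ is
the $L^p$ limit of smooth Lipschitz functions $h_j$ on $Y$ whose
differentials are bounded in the reflexive space $L^p(\nu,Y^*)$. After
passing to convex combinations the differentials converge in norm.
Since $\Vert Dh_j-Dh_k\Vert$ is an upper gradient of $h_j-h_k$, the
sequence $h_j$ then converges in $N^{1,p}(K)$.

All lower bounds for the energy will come from integration by parts.
We write $\partial_w$ for the derivative along a vector $w$.

\begin{lemma}
\label{L1}
Let $C$ be a compact convex set with nonempty interior in a finite
dimensional space, and let $\Phi\geq 0$ be a smooth function on that
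space which vanishes outside $C$. Let $\iota:C\to X$ be Lipschitz and
suppose that a vector $w$ and a number $a\geq 0$ satisfy
$$
d(\iota(s+tw),\iota(s))\leq a|t|
\quad
\mbox{whenever $s,\, s+tw\in C$.}
$$
If $g$ is an upper gradient of $h\in\lip(X)$ and $(g\circ\iota)\Phi$ is
Lebesgue integrable, then
$$
\left|\int_C (h\circ\iota)\,\partial_w\Phi\right|
\leq a\int_C (g\circ\iota)\,\Phi\, .
$$
\end{lemma}
{\em Proof.}
The function $H=h\circ\iota$ is Lipschitz on $C$ and $\Phi$ vanishes on
$\partial C$, so $\int_C H\partial_w\Phi=-\int_C\Phi\,\partial_wH$.
The upper gradient inequality gives
$$
|H(s+tw)-H(s)|\leq a\int_0^t g(\iota(s+\tau w))\, d\tau,
\qquad t>0.
$$
The function $g\circ\iota$ is locally integrable in the open set
$\{\Phi>0\}$. Lebesgue's differentiation theorem, applied on almost
every line parallel to $w$, shows that
$|\partial_wH|\leq a\, g\circ\iota$ a.e.\ in that set.
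\hfill $\Box$

\medskip

We now isolate the part of the Kuratowski embedding that is responsible
for \cite[Lemma~2.6]{H}. Let $\{z_i\}_{i=1}^\infty$ be dense in a
metric space $(Z,\varrho)$ and let $\delta>0$. Define
$$
\kappa_\delta:Z\to\ell^\infty,
\qquad
\kappa_\delta(z)=\big(\min\{\varrho(z,z_i),\delta\}\big)_{i=1}^\infty\, .
$$
Only the base points within distance $\delta$ of $z$ are active at $z$.

\begin{lemma}
\label{L2}
We have
$\Vert\kappa_\delta(z)-\kappa_\delta(z')\Vert_\infty=\min\{\varrho(z,z'),\delta\}$.
Hence $\kappa_\delta$ preserves the length of every curve, although its
image has diameter at most $\delta$.
\end{lemma}
{\em Proof.}
Each coordinate is $1$-Lipschitz with values in $[0,\delta]$, which
gives one inequality. The other follows by letting $z_i$ tend to $z$.
The length of a curve can be computed from partitions in which
consecutive points are at distance less than $\delta$, and such
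distances are preserved.
\hfill $\Box$

\begin{corollary}
\label{C3}
Let $X$ be a compact metrizable space and let $\zeta_n:X\to(Z_n,\varrho_n)$
be a sequence of continuous mappings into separable metric spaces which
separates the points of $X$. Let $\delta_n>0$, $\delta_n\to 0$. Then
$\omega\mapsto(\kappa_{\delta_n}(\zeta_n(\omega)))_n$ is a
homeomorphism of $X$ onto a subset of $\ell^\infty$. The induced metric is
$$
d(\omega,\omega')=
\sup_n\,\min\big\{\varrho_n(\zeta_n(\omega),\zeta_n(\omega')),\,\delta_n\big\},
$$
and none of the mappings $\zeta_n:(X,d)\to Z_n$ increases the length of curves.
\end{corollary}
{\em Proof.}
We identify the $\ell^\infty$ sum of countably many copies of
$\ell^\infty$ with $\ell^\infty$. The mapping is injective, and it is
continuous because its $n$th block is continuous and bounded by
$\delta_n$. By compactness it is a homeomorphism onto its image. The
other two claims follow from Lemma~\ref{L2}.
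\hfill $\Box$

\section{Proof of Theorem~\ref{T1}}
\label{upper}

Write $\lambda=\lambda(V)$ and fix $0<\eps<1$. Choose a simple mapping
$s:X\to V$ with $\Vert u-s\Vert_p<\eps$, and a finite dimensional
subspace $E\subset V$ that contains its values. There are functionals
$\alpha_1,\ldots,\alpha_N\in V^*$ of norm at most one such that
$J=(\alpha_1,\ldots,\alpha_N):V\to\ell^\infty_N$ satisfies
$\Vert e\Vert\leq(1+\eps)\Vert Je\Vert_\infty$ for $e\in E$. By the
definition of $\lambda$, the inverse of $J|_E$ extends to a linear mapping
$$
S:\ell^\infty_N\to V,
\qquad
\Vert S\Vert\leq(1+\eps)^2\lambda\leq 4\lambda .
$$
Since $SJs=s$, we have $\Vert SJu-u\Vert_p\leq(4\lambda+1)\eps$.

The functions $u_i=\alpha_i\circ u$ belong to $N^{1,p}(X)$ and
$g_{u_i}\leq g_u$ a.e. By Proposition~\ref{P2} there are
$h_i\in\lip_b(X)$ with
$$
\Vert h_i-u_i\Vert_p+\Vert g_{h_i}-g_{u_i}\Vert_p<\eps/N .
$$
Let $f=S\circ(h_1,\ldots,h_N)\in\lip_b(X,V)$. Then
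$\Vert f-u\Vert_p\leq(8\lambda+1)\eps$. The function $\max_i g_{h_i}$
is a $p$-weak upper gradient of $(h_1,\ldots,h_N):X\to\ell^\infty_N$, so
$$
g_f\leq\Vert S\Vert\max_i g_{h_i}\leq
(1+\eps)^2\lambda\Big(g_u+\sum_{i=1}^N|g_{h_i}-g_{u_i}|\Big)
\quad\mbox{a.e.}
$$
Letting $\eps\to 0$ we obtain $f_j\in\lip_b(X,V)$ such that
\begin{equation}
\label{plus}
f_j\to u
\quad\mbox{and}\quad
(g_{f_j}-\lambda g_u)_+\to 0
\quad\mbox{in $L^p$.}
\end{equation}
This proves the first claim.

Now let $\lambda=1$. We argue as in \cite[Section~2]{EB}. Put
$G_j=\min\{g_{f_j},g_u\}$. By (\ref{plus}), $g_{f_j}-G_j\to 0$ in
$L^p$. As $0\leq G_j\leq g_u$, the sequence $G_j$ is relatively weakly
compact in $L^p$, also when $p=1$. Let $G\leq g_u$ be the weak limit of
a subsequence. By Mazur's lemma, convex combinations of the tails of
the corresponding subsequence of $g_{f_j}$ converge to $G$ in norm.
They are $p$-weak upper gradients of the same convex combinations of
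the mappings $f_j$, so (B) gives $g_u\leq G$. Therefore the whole
sequence $G_j$ converges weakly to $g_u$, and
$$
\int_X(g_u-G_j)^p\, d\mu\leq\int_X(g_u-G_j)\, g_u^{p-1}\, d\mu\to 0 .
$$
Hence $g_{f_j}\to g_u$ in $L^p$.
\hfill $\Box$

\section{Proof of the main Theorem~\ref{T2}}
\label{main}

We first attach a metric measure space to a pair of finite dimensional
normed spaces $\{0\}\neq E\subset F$. Let $B_E$ and $B_F$ be the closed
unit balls and let
$$
X_{E,F}=B_E\times B_F\times B_F\times\cdots
$$
with the product topology. The measure $\mu$ is the product of the
normalized Lebesgue measures on the factors. It is positive on nonempty
open sets. For $\omega=(x,y_1,y_2,\ldots)\in X_{E,F}$ and
$n=0,1,2,\ldots$ put
$$
\xi(\omega)=x\in E,
\qquad
\zeta_n(\omega)=x+\sum_{i>n}2^{-i}y_i\in F,
\qquad
\delta_n=\frac{2^{-n}}{n+1}\, .
$$
The mappings $\zeta_n$ are continuous. They separate points, because
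$y_n=2^n(\zeta_{n-1}-\zeta_n)$ and $\zeta_n\to\xi$ uniformly. We equip
$X_{E,F}$ with the metric from Corollary~\ref{C3},
$$
d(\omega,\omega')=
\sup_{n\geq 0}\,\min\big\{\Vert\zeta_n(\omega)-\zeta_n(\omega')\Vert,\,\delta_n\big\}.
$$

\begin{lemma}
\label{L3}
This metric has the following properties.
\begin{enumerate}
\item[(a)] The function $g\equiv 1$ is an upper gradient of $\xi$.
\item[(b)] $d(\omega,\omega')\leq\Vert x-x'\Vert+\sum_{i}2^{-i}\Vert y_i-y_i'\Vert$.
\item[(c)] If $n\geq 1$, $y_i=y_i'$ for $i\neq n$, and
$x+2^{-n}y_n=x'+2^{-n}y_n'$, then $d(\omega,\omega')\leq\delta_n$.
\end{enumerate}
\end{lemma}
{\em Proof.}
By Corollary~\ref{C3}, $\Vert\zeta_n(\gamma(1))-\zeta_n(\gamma(0))\Vert$
does not exceed the length of a curve $\gamma$, and (a) follows as
$n\to\infty$. The right hand side of (b) bounds
$\Vert\zeta_n(\omega)-\zeta_n(\omega')\Vert$ for every $n$. In (c) we
have $\zeta_k(\omega)=\zeta_k(\omega')$ for $k<n$, and
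$\delta_k\leq\delta_n$ for $k\geq n$.
\hfill $\Box$

\medskip

Here is how these properties work together. Given $e\in E$, we can move
$x$ with velocity $e$, or we can move $2^{-n}y_n$ with velocity $e$.
The mapping $\xi$ has derivative $e$ along the first curve and is
constant along the second. By (c), however, the two curves stay within
distance $\delta_n=o(2^{-n})$ of each other for a time of order
$2^{-n}$, so a Lipschitz mapping has nearly the same average derivative
along both. The second motion is possible in all directions of $F$.
Hence the average derivative of a Lipschitz mapping along $E$ comes
with an extension to $F$.

To state this precisely, for a linear mapping $T:E\to V$ let
$\ext_F(T)$ be the infimum of the norms of its linear extensions
$F\to V$. For a Lipschitz mapping $f$ from a compact metric measure
space of total measure one into $V$ let
$$
\G(f)=\sup_{\alpha\in V^*,\ \Vert\alpha\Vert\leq 1}\
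\inf\left\{\int g\, d\mu:\, \mbox{$g$ is an upper gradient of $\alpha\circ f$}\right\}.
$$
This is a seminorm. By (A) and H\"older's inequality,
\begin{equation}
\label{weak}
\G(f)\leq\sup_{\Vert\alpha\Vert\leq 1}\Vert g_{\alpha\circ f}\Vert_p
\leq\Vert g_f\Vert_p
\qquad\mbox{for all $1\leq p<\infty$.}
\end{equation}

\begin{proposition}
\label{P4}
For every $\eps>0$ there is a constant $C=C(E,F,\eps)$ such that
\begin{equation}
\label{key}
\ext_F(T)\leq(1+\eps)\,\G(f)+C\,\Vert f-T\circ\xi\Vert_1
\end{equation}
for all Banach spaces $V$, all linear $T:E\to V$ and all
$f\in\lip(X_{E,F},V)$.
\end{proposition}
{\em Proof.}
Choose a smooth function $\Phi$ on $E\times F$, supported in the
interior of $B_E\times B_F$, such that $0\leq\Phi\leq 1+\eps$ and the
mean value of $\Phi$ over $B_E\times B_F$ equals one. Let $M$ be the
supremum of $|\partial_{(e,v)}\Phi|$ over all points and all $e\in B_E$,
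$v\in B_F$. Let $L$ be the Lipschitz constant of $f$. For $n\geq 1$
define linear mappings $A_n:E\to V$ and $S_n:F\to V$ by the Bochner integrals
\begin{eqnarray*}
A_ne & = & -\int f(\omega)\,(\partial_{(e,0)}\Phi)(x,y_n)\, d\mu(\omega),\\
S_nv & = & -\int f(\omega)\,(\partial_{(0,2^nv)}\Phi)(x,y_n)\, d\mu(\omega).
\end{eqnarray*}
If $f$ is replaced by $T\circ\xi$ in the first formula, integration by
parts in $x$ gives $Te$. Hence
\begin{equation}
\label{e1}
\Vert A_n-T\Vert\leq M\Vert f-T\circ\xi\Vert_1\, .
\end{equation}

For the next two estimates we freeze the coordinates $y_i$, $i\neq n$.
Let $\iota:B_E\times B_F\to X_{E,F}$ send $(x,y)$ to the point with the
frozen coordinates, the first coordinate $x$, and $y_n=y$.

By Lemma~\ref{L3}(b), $\iota$ satisfies the assumptions of
Lemma~\ref{L1} with $w=(0,2^nv)$ and $a=\Vert v\Vert$. Let
$\alpha\in V^*$, $\Vert\alpha\Vert\leq 1$, and let $g$ be an integrable
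upper gradient of $\alpha\circ f$. We apply Lemma~\ref{L1} and
integrate over the frozen coordinates to get
$$
|\alpha(S_nv)|\leq\Vert v\Vert\int g(\omega)\Phi(x,y_n)\, d\mu(\omega)
\leq(1+\eps)\Vert v\Vert\int g\, d\mu\, .
$$
Taking the infimum over $g$ and then the supremum over $\alpha$ yields
\begin{equation}
\label{e2}
\Vert S_n\Vert\leq(1+\eps)\,\G(f).
\end{equation}

Now let $e\in B_E$ and $w=(-2^{-n}e,e)\in E\times F$. Then
$|\partial_w\Phi|\leq M$ and
$$
S_ne-A_ne=-2^n\int f(\omega)\,(\partial_w\Phi)(x,y_n)\, d\mu(\omega).
$$
Let $\ell$ be the intersection of $B_E\times B_F$ with a line parallel
to $w$. The vector $x+2^{-n}y$ is constant on $\ell$. By
Lemma~\ref{L3}(c), any two values of $f\circ\iota$ on $\ell$ differ by
at most $L\delta_n$. Since $\Phi$ vanishes at the endpoints of $\ell$,
we have $\int_\ell\partial_w\Phi=0$, so we may subtract from
$f\circ\iota$ one of these values. This gives
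$$
\left\Vert\int_\ell(f\circ\iota)\,\partial_w\Phi\right\Vert
\leq L\delta_n\int_\ell|\partial_w\Phi|\, .
$$
Integrating over all such segments and over the frozen coordinates, we
arrive at
\begin{equation}
\label{e3}
\Vert S_n|_E-A_n\Vert\leq 2^n\delta_nLM=\frac{LM}{n+1}\, .
\end{equation}

Fix a linear projection $P$ of $F$ onto $E$. The mapping
$S_n+(T-S_n|_E)P$ extends $T$. By (\ref{e1}), (\ref{e2}) and (\ref{e3}),
$$
\ext_F(T)\leq(1+\eps)\,\G(f)+
M\Vert P\Vert\left(\Vert f-T\circ\xi\Vert_1+\frac{L}{n+1}\right).
$$
We let $n\to\infty$ and obtain (\ref{key}) with $C=M\Vert P\Vert$.
\hfill $\Box$

\medskip

Countably many pairs are enough to compute $\lambda(V)$. Let
$(E_k,F_k)$, $k=1,2,\ldots$, be a list of all pairs in which $F_k$ is
one of the spaces $\ell^\infty_N$ and $E_k\neq\{0\}$ is a subspace
spanned by vectors with rational coordinates.

\begin{lemma}
\label{L4}
For every Banach space $V$,
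$$
\lambda(V)=\sup\big\{\ext_{F_k}(T):\, k\geq 1,\ T:E_k\to V,\ \Vert T\Vert\leq 1\big\}.
$$
\end{lemma}
{\em Proof.}
Denote the supremum by $c$. Clearly $c\leq\lambda(V)$. Let
$\{0\}\neq E\subset F$ be finite dimensional, $T:E\to V$ and $\eps>0$.
For large $N$, the linear mappings $J:F\to\ell^\infty_N$ with
$(1+\eps)^{-1}<\Vert Jv\Vert_\infty<1$ on the unit sphere of $F$ form a
nonempty open set. Hence one of them maps a given basis of $E$ to
rational vectors, and then $(J(E),\ell^\infty_N)$ is on our list. The
mapping $T\circ(J|_E)^{-1}$ has norm at most $(1+\eps)\Vert T\Vert$,
and if $S$ extends it to $\ell^\infty_N$, then $S\circ J$ extends $T$
to $F$. Thus $\ext_F(T)\leq(1+\eps)c\Vert T\Vert$, which proves
$\lambda(V)\leq c$.
\hfill $\Box$

\medskip

We can now construct the space in Theorem~\ref{T2}. Let
$(X_k,d_k,\mu_k)$ be the space $X_{E_k,F_k}$. Define
$$
X=\prod_{k=1}^\infty X_k,
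\qquad
\mu=\bigotimes_{k=1}^\infty\mu_k,
\qquad
d(\omega,\omega')=\sup_k\,\min\{d_k(\omega_k,\omega_k'),2^{-k}\}.
$$
By Corollary~\ref{C3} this metric induces the product topology, and the
projections $X\to X_k$ do not increase length. As a countably infinite
product of finite dimensional balls, $X$ is homeomorphic to the Hilbert
cube. The measure $\mu$ is positive on balls. Let $\xi_k:X\to E_k$ be
the composition of the $k$th projection with the mapping $\xi$ of
$X_k$. It is continuous, $\Vert\xi_k\Vert\leq 1$, and it has the upper
gradient $g\equiv 1$.

Inequality (\ref{key}) carries over to $X$. Indeed, for $f\in\lip(X,V)$
let $\bar{f}:X_k\to V$ be the integral of $f$ over all factors except
the $k$th. Each inclusion of $X_k$ into $X$ obtained by fixing the
other coordinates is $1$-Lipschitz and preserves length. Hence
$\bar{f}$ is Lipschitz and, by Fubini's theorem, the same integration
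turns an upper gradient of $\alpha\circ f$ into an upper gradient of
$\alpha\circ\bar{f}$. So $\G(\bar{f})\leq\G(f)$. Also
$\Vert\bar{f}-T\circ\xi\Vert_1\leq\Vert f-T\circ\xi_k\Vert_1$.
Since $\eps$ in Proposition~\ref{P4} is arbitrary, we conclude that
\begin{equation}
\label{lower}
\liminf_{j\to\infty}\G(f_j)\geq\ext_{F_k}(T)
\quad
\mbox{if $f_j\in\lip(X,V)$ and $f_j\to T\circ\xi_k$ in $L^1$.}
\end{equation}

If $c<\lambda(V)$, Lemma~\ref{L4} gives $k$ and $T:E_k\to V$ with
$\Vert T\Vert\leq 1$ and $\ext_{F_k}(T)>c$. By (\ref{weak}) and
(\ref{lower}), the mapping $u=T\circ\xi_k$ has the required properties.

It remains to reach $c=\infty$ when $\lambda(V)=\infty$. Let
$\mathcal{B}$ be the Banach space of continuous mappings $u:X\to V$
that have a finite constant upper gradient. The norm
$\Vert u\Vert_{\mathcal{B}}$ is the sum of $\sup\Vert u\Vert$ and the
least such constant. For $u\in\mathcal{B}$ put
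$$
R(u)=\sup_{\eta>0}\,\inf\{\G(f):\, f\in\lip(X,V),\ \Vert f-u\Vert_1<\eta\}.
$$
The functional $R$ is subadditive, absolutely homogeneous, and lower
semicontinuous under convergence in $L^1$, hence also in $\mathcal{B}$.
If it were finite on $\mathcal{B}$, then by Baire's theorem one of the
closed, convex and symmetric sets $\{R\leq m\}$ would contain a ball
centered at zero, and $R$ would be bounded on bounded sets. This is
impossible. Indeed, for $\Vert T\Vert\leq 1$ we have
$\Vert T\circ\xi_k\Vert_{\mathcal{B}}\leq 2$ and
$R(T\circ\xi_k)\geq\ext_{F_k}(T)$, and the last quantity is unbounded
by Lemma~\ref{L4}. Thus $R(u)=\infty$ for some $u$ with
$\Vert u\Vert_{\mathcal{B}}\leq 1$. In view of (\ref{weak}), this
finishes the proof of Theorem~\ref{T2}.
\hfill $\Box$

\medskip
\noindent
{\em Proof of Corollary~\ref{C2}.}
Suppose that such operators exist and fix $k$. By linearity there are
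$f_j\in\lip(X,E_k)$ such that $\alpha\circ f_j=P_j(\alpha\circ\xi_k)$
for all $\alpha\in E_k^*$. Then $f_j\to\xi_k$ in $L^p$. Since
$\Vert\alpha\circ\xi_k\Vert_{1,p}\leq 2\Vert\alpha\Vert$, the first
inequality in (\ref{weak}) gives $\G(f_j)\leq 2C$. By (\ref{lower})
with $T$ the identity of $E_k$, there is a projection of $F_k$ onto
$E_k$ of norm at most $2C+1$. This holds for all $k$, so
Lemma~\ref{L4} shows that $\lambda(V)\leq 2C+1$ for every $V$, which
contradicts (\ref{euclid}).
\hfill $\Box$

\medskip

The loss of energy also occurs on geodesic spaces. By
Corollary~\ref{C3} we may regard $X$ as a subset of $\ell^\infty$. Let
$\widehat{X}$ be its closed convex hull, which is compact. Add to $\mu$
a finite measure that is concentrated on a countable dense subset $A$
of $\widehat{X}\setminus X$ and is positive at each point of $A$, and
extend $u$ by zero. A nonconstant rectifiable curve that is not
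contained in $X$ has positive length in the null set
$\widehat{X}\setminus(X\cup A)$. Hence the function equal to $1$ on
$X$, to $0$ on $A$ and to $\infty$ elsewhere is an upper gradient of
the extension, and its $L^p$ norm is one. The lower bound for Lipschitz
approximations follows by restricting them to $X$.

\section{Proof of Theorem~\ref{T3}}
\label{AP}

Since $V$ fails the approximation property, there are a compact set
$H\subset V$ and $\eps_0>0$ such that
\begin{equation}
\label{noAP}
\sup_{v\in H}\Vert Rv-v\Vert>\eps_0
\quad
\mbox{for every bounded $R:V\to V$ of finite rank.}
\end{equation}
We first move $H$ into a reflexive space by a standard factorization.
The set $H$ lies in the closed convex hull of a sequence of nonzero
vectors $v_i\to 0$, see \cite[Proposition~1.e.2]{LT}. The vectors
$\Vert v_i\Vert^{-1/2}v_i$ also tend to zero. According to \cite{DFJP},
every relatively weakly compact subset of $V$ is contained in the image
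of the unit ball of a reflexive space $Y$ under a bounded injective
operator $I:Y\to V$. We apply this to the last sequence. Then
$I^{-1}v_i\to 0$ in $Y$, so the closed convex hull $H'$ of these
vectors is compact, and $H\subset I(H')$. Replacing $Y$ by the closed
span of $H'$ we may assume that $Y$ is separable. By (\ref{noAP}) it is
infinite dimensional.

Choose linearly independent vectors $e_i\in Y$ with
$\Vert e_i\Vert\leq 2^{-i}$ whose linear span $Y_0$ is dense, and put
$$
Q=[-1,1]^{\bbbn},
\qquad
q(t)=\sum_{i=1}^\infty t_ie_i,
\qquad
K=q(Q).
$$
The set $K$ is compact. Let $\theta$ be the smooth probability density
on $\bbbr$ which is a constant multiple of $\exp(-1/(1-s^2))$ for
$|s|<1$ and vanishes elsewhere. Let $\sigma$ be the product of the
measures $\theta(t_i)\, dt_i$ on $Q$.

As $Y$ is reflexive and $I$ is injective, $I^*(V^*)$ is norm dense in
the separable space $Y^*$. Hence there are $\beta_i\in V^*$ such that
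the functionals $\alpha_i=\beta_i\circ I$ form a dense subset of the
unit ball of $Y^*$. The mapping $J_\infty y=(\alpha_i(y))_i$ is a
linear isometry of $Y$ into $\ell^\infty$. By the Arzel\`a--Ascoli
theorem, for every $n$ there is a mapping $\pi_n:\bbbn\to\bbbn$ with
finite range such that $|\alpha_i-\alpha_{\pi_n(i)}|\leq 1/n$ on $K$
for all $i$. The operators $J_ny=(\alpha_{\pi_n(i)}(y))_i$ have finite
rank and norm at most one, and $J_n\to J_\infty$ uniformly on $K$.

For $n=1,2,\ldots,\infty$, with $2^{-\infty}=0$, define
$$
\iota_n:Q\to\ell^\infty\times\bbbr,
\qquad
\iota_n(t)=(J_nq(t),2^{-n}),
\qquad
K_n=\iota_n(Q),
$$
where $\ell^\infty\times\bbbr$ carries the maximum norm. Let
$$
X=K_\infty\cup\bigcup_{n=1}^\infty K_n,
\qquad
\mu=\frac{1}{2}(\iota_\infty)_\#\sigma+
\sum_{n=1}^\infty 2^{-n-1}(\iota_n)_\#\sigma\, .
$$
The finite dimensional slices $K_n$ accumulate at an isometric copy
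$K_\infty$ of $K$. The space $X$ is compact and $\mu$ is positive on
balls. Every curve in $X$ stays in one slice, so upper gradients can be
chosen on each slice separately.

\begin{lemma}
\label{L5}
$\lip(X)$ is dense in the norm of $N^{1,p}(X)$.
\end{lemma}
{\em Proof.}
A function in $N^{1,p}(X)$ is the norm convergent sum of its
restrictions to the slices, each extended by zero. By
Proposition~\ref{P3} it therefore suffices to approximate a function
$h$ that is Lipschitz on one slice and vanishes on the others. If this
slice is $K_n$ with $n<\infty$, then $h\in\lip(X)$, because $K_n$ is at
positive distance from the rest of $X$. If it is $K_\infty$, extend
$h|_{K_\infty}$ to a Lipschitz function on $X$ and then redefine the
extension to be zero on $K_1,\ldots,K_m$. The resulting function $h_m$
is Lipschitz. The difference $h_m-h$ vanishes outside
$\bigcup_{m<n<\infty}K_n$. On that set it is bounded and has a bounded
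upper gradient, uniformly in $m$. The measure of the set tends to zero,
so $\Vert h_m-h\Vert_{1,p}\to 0$.
\hfill $\Box$

\medskip

Define $u:X\to V$ by $u(J_\infty y,0)=Iy$ for $y\in K$, and by $u=0$ on
the other slices. The constant $\Vert I\Vert$ is an upper gradient of
$u$, so $u\in N^{1,p}(X,V)$.

For $F\in L^p(\sigma,V)$ define a linear mapping $DF:Y_0\to V$ by
$$
(DF)e_i=-\int_Q F(t)\,\frac{\theta'(t_i)}{\theta(t_i)}\, d\sigma(t).
$$
The function $\theta'(t_i)/\theta(t_i)=-2t_i/(1-t_i^2)^2$ belongs to
$L^r(\sigma)$ for all $r<\infty$. Since $p>1$, the vector $(DF)y$
depends continuously on $F\in L^p(\sigma,V)$ for each $y\in Y_0$.
Integration by parts shows that $D(u\circ\iota_\infty)=D(I\circ q)=I$
on $Y_0$.

Let $f\in\lip(X,V)$ and let $g$ be an integrable upper gradient of $f$.
We claim that for $n=1,2,\ldots,\infty$,
\begin{equation}
\label{Dn}
\Vert D(f\circ\iota_n)y\Vert\leq
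\Vert J_ny\Vert_\infty\int_Q g\circ\iota_n\, d\sigma,
\qquad y\in Y_0 .
\end{equation}
To see this, write $y=\sum_{i=1}^m w_ie_i$, freeze the variables $t_i$,
$i>m$, and apply Lemma~\ref{L1} on $[-1,1]^m$ with
$\Phi=\prod_{i=1}^m\theta(t_i)$, $w=(w_1,\ldots,w_m)$,
$a=\Vert J_ny\Vert_\infty$ and $h=\beta\circ f$, where $\beta\in V^*$,
$\Vert\beta\Vert\leq 1$. Then integrate over the frozen variables and
take the supremum over $\beta$. In particular $D(f\circ\iota_n)$
extends to a bounded operator $Y\to V$, and (\ref{Dn}) holds for all
$y\in Y$.

\begin{lemma}
\label{L6}
For every $f\in\lip(X,V)$ there are bounded operators $R_n:V\to V$ of
finite rank such that $R_n\circ I\to D(f\circ\iota_\infty)$ uniformly
on $H'$.
\end{lemma}
{\em Proof.}
Take $g\equiv L$ in (\ref{Dn}), where $L$ is the Lipschitz constant of
$f$. The operators $D(f\circ\iota_n)$ have norms at most $L$. For
finite $n$ the operator $D(f\circ\iota_n)$ vanishes on $\ker J_n$,
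which is the common kernel of finitely many functionals
$\beta_i\circ I$. It is therefore a finite sum of operators
$y\mapsto\beta_i(Iy)\, b_i$ with $b_i\in V$, that is, it has the form
$R_n\circ I$. Since $f\circ\iota_n\to f\circ\iota_\infty$ uniformly on
$Q$, these operators converge to $D(f\circ\iota_\infty)$ at every point
of $Y_0$. Their norms are bounded, so the convergence is uniform on
compact subsets of $Y$.
\hfill $\Box$

\medskip

Suppose now that $f_j\in\lip(X,V)$, $f_j\to u$ in $L^p$ and
$\sup_j\Vert g_{f_j}\Vert_p<\infty$. By (A), the mappings $f_j$ have
upper gradients that are bounded in $L^p$, and hence in $L^1$. By
(\ref{Dn}) the operators $D(f_j\circ\iota_\infty)$ have bounded norms.
They converge to $D(u\circ\iota_\infty)=I$ at every point of $Y_0$, and
hence uniformly on $H'$. Applying Lemma~\ref{L6} to $f_j$ with $j$
large, we find a bounded operator $R$ of finite rank such that
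$\Vert RIy-Iy\Vert\leq\eps_0$ for all $y\in H'$. Since
$H\subset I(H')$, this contradicts (\ref{noAP}) and proves
Theorem~\ref{T3}.
\hfill $\Box$

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e,
Density of Lipschitz functions and equivalence of weak gradients in
metric measure spaces. {\em Rev. Mat. Iberoam.} 29 (2013), 969--996.

\bibitem{AILP} L. Ambrosio, T. Ikonen, D. Lu\v{c}i\'c, E. Pasqualetto,
Metric Sobolev spaces I: equivalence of definitions. arXiv:2404.11190.

\bibitem{cheeger} J. Cheeger,
Differentiability of Lipschitz functions on metric measure spaces.
{\em Geom. Funct. Anal.} 9 (1999), 428--517.

\bibitem{DFJP} W. J. Davis, T. Figiel, W. B. Johnson, A. Pe\l{}czy\'nski,
Factoring weakly compact operators. {\em J. Funct. Anal.} 17 (1974), 311--327.

\bibitem{enflo} P. Enflo,
A counterexample to the approximation problem in Banach spaces.
{\em Acta Math.} 130 (1973), 309--317.

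\bibitem{EB} S. Eriksson-Bique,
Density of Lipschitz functions in energy.
{\em Calc. Var. Partial Differential Equations} 62 (2023), Paper No.~60;
arXiv:2012.01892.

\bibitem{EBS} S. Eriksson-Bique, E. Soultanis,
Curvewise characterizations of minimal upper gradients and the
construction of a Sobolev differential. {\em Anal. PDE} 17 (2024), 455--498.

\bibitem{GIZ} M. Garc\'{\i}a-Bravo, T. Ikonen, Z. Zhu,
Extensions and approximations of Banach-valued Sobolev functions.
arXiv:2208.12594.

\bibitem{GK} G. Godefroy, N. J. Kalton,
Lipschitz-free Banach spaces. {\em Studia Math.} 159 (2003), 121--141.

\bibitem{GO} G. Godefroy, N. Ozawa,
Free Banach spaces and the approximation properties.
{\em Proc. Amer. Math. Soc.} 142 (2014), 1681--1687.

\bibitem{grunbaum} B. Gr\"unbaum,
Projection constants. {\em Trans. Amer. Math. Soc.} 95 (1960), 451--465.

\bibitem{HGAFA} P. Haj\l{}asz,
Sobolev mappings: Lipschitz density is not a bi-Lipschitz invariant of
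the target. {\em Geom. Funct. Anal.} 17 (2007), 435--467.

\bibitem{H} P. Haj\l{}asz,
Sobolev mappings: Lipschitz density is not an isometric invariant of
the target. {\em Int. Math. Res. Not. IMRN} 2011, no.~12, 2794--2809.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, J. T. Tyson,
Sobolev classes of Banach space-valued functions and quasiconformal
mappings. {\em J. Anal. Math.} 85 (2001), 87--139.

\bibitem{HKSTbook} J. Heinonen, P. Koskela, N. Shanmugalingam, J. T. Tyson,
{\em Sobolev spaces on metric measure spaces. An approach based on
upper gradients.} Cambridge University Press, 2015.

\bibitem{L1} J. Lindenstrauss,
Extension of compact operators. {\em Mem. Amer. Math. Soc.} 48 (1964).

\bibitem{L2} J. Lindenstrauss,
On nonlinear projections in Banach spaces.
{\em Michigan Math. J.} 11 (1964), 263--287.

\bibitem{LT} J. Lindenstrauss, L. Tzafriri,
{\em Classical Banach spaces I. Sequence spaces.} Springer, 1977.

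\bibitem{PR} E. Pasqualetto, T. Rajala,
Vector calculus on weighted reflexive Banach spaces. arXiv:2306.03684.

\bibitem{rutovitz} D. Rutovitz,
Some parameters associated with finite-dimensional Banach spaces.
{\em J. London Math. Soc.} 40 (1965), 241--255.

\bibitem{savare} G. Savar\'e,
Sobolev spaces in extended metric-measure spaces. arXiv:1911.04321.

\bibitem{sh} N. Shanmugalingam,
Newtonian spaces: an extension of Sobolev spaces to metric measure
spaces. {\em Rev. Mat. Iberoamericana} 16 (2000), 243--279.

\end{thebibliography}

\end{document}
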